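\documentclass[12pt]{article}

\usepackage{a4wide,amsmath,amsthm,amsfonts,amssymb}

\def\RR{{\mathbb R}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\R{{\mathcal R}}
\def\gA{{\mathfrak A}}
\def\e{\varepsilon}
\def\Ad{{\rm Ad}\,}
\def\geo{\varphi_{\rm geo}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Local Flips and the Uniqueness of Thermal States\\ in Conformal QFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Camassa, Longo, Tanimoto and Weiner that a completely rational conformal net has exactly one KMS state for translations at each temperature. The proof exchanges two copies of the net over a long interval by a local unitary. Finiteness of the $\mu$-index makes translations act equicontinuously on these unitaries, and this forces every KMS state to be primary. Thermal completions, superselection sectors, extensions of nets and strong additivity are not needed.
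\end{abstract}

\section{Introduction}

A one-dimensional system with short range forces is expected to have a single phase at every positive temperature, because the boundary of an interval does not grow with its length. For quantum spin chains with bounded surface energy this is a theorem of Sakai, Araki and Kishimoto \cite{Sakai,Araki,Kishimoto}. In Quantum Field Theory the energy density is unbounded and the conclusion can fail: the $U(1)$-current has a continuum of primary KMS states at each temperature \cite{CLTW2}.

We consider a local conformal net $\A$ of von Neumann algebras, restricted to the real line, and the action of translations on its quasi-local $C^*$-algebra
\[
\gA=\overline{\bigcup_{I\Subset\RR}\A(I)}^{\|\cdot\|}.
\]
Pulling back the vacuum by an exponential map gives a KMS state on $\gA$, called geometric. The main result of Camassa, Longo, Tanimoto and Weiner in \cite{CLTW1} is that \emph{for a completely rational net, the geometric state is the only KMS state at the given temperature}. The purpose of this paper is to give a direct proof of that result (Theorem \ref{main}).

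The proof in \cite{CLTW1}, the only one we know of, attaches to each primary KMS state a new net, its thermal completion. This net is identified with a finite index extension of $\A$ by means of Weiner's algebraic Haag theorem \cite{Weiner}. Maximal nets are treated by turning automorphisms on the line into sectors on the circle, of which there are finitely many. The general case follows by constructing a KMS state on the extension, by induction on chains of extensions, and by decomposition into primary states.

Our argument is closer to those for spin chains. If two phases existed, we could put one copy of the system in each of them, and the symmetry exchanging the two copies would be broken. By the split property, this exchange is implemented on a bounded interval by a local unitary. We stretch the interval by diffeomorphisms and observe that a small translation changes the stretched unitary only near the two ends. The Pimsner--Popa inequality for the two-interval inclusion bounds the change independently of the length. The KMS condition then excludes the coexistence of two phases.

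Several of these ideas are old. Duplicating a system is a familiar device in statistical mechanics. That a symmetry cannot be broken if it is implemented on large regions at bounded energy cost is the principle behind \cite{FP,FVV}. The local implementation of the flip is due to D'Antoni and Longo \cite{DL}, and Longo and Xu used the flip on $\A\otimes\A$ to study complete rationality \cite{LX}. What we add is the estimate of Section \ref{flips}, which replaces the bound on the surface energy.

Section \ref{prelim} recalls the setting, and Sections \ref{flips} and \ref{uniqueness} contain the proof, with one standard lemma proved in the appendix. In Section \ref{twodim} we recall how the two-dimensional version follows.

\section{Preliminaries}\label{prelim}

\subsection{Conformal nets}

A {\bf conformal net} is an isotonous and local family of von Neumann algebras $\A(I)$ on a separable Hilbert space $\H$, indexed by the open, non-empty, non-dense intervals of $S^1$. It comes with a strongly continuous projective unitary representation $U$ of the orientation preserving diffeomorphisms of $S^1$ such that $\Ad U(g)(\A(I))=\A(gI)$, and $\Ad U(g)$ is trivial on $\A(I)$ whenever $g$ is the identity on $I$. On the M\"obius group, $U$ is a positive energy unitary representation with an invariant unit vector $\Omega$, which is unique up to a phase and cyclic for the net. We write $\omega=\langle\Omega,\cdot\,\Omega\rangle$, identify $S^1$ with $\RR\cup\{\infty\}$, and set $\tau_t(s)=s+t$, $\delta_t(s)=e^ts$.

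We use the following standard facts \cite{BGL,GF}. The local algebras are type III factors, apart from the trivial case $\dim\H=1$, which we disregard. {\bf Haag duality} $\A(I)'=\A(I')$ holds, where $I'$ is the interior of $S^1\setminus I$; in particular $U(g)\in\A(I)$ if $g$ is supported in $I$. The {\bf Bisognano--Wichmann property} holds: on $\A(\RR_+)$, the state $\omega$ is KMS for $\Ad U(\delta_t)$ at inverse temperature $2\pi$.

\subsection{Complete rationality}\label{rationality}

A {\bf completely rational} net \cite{KLM} is strongly additive and has the following two properties, which are the only ones we shall need.
\begin{itemize}
\item[(a)] {\bf Split property.} If $\overline{I_1}\subset I_2$, some type I factor lies between $\A(I_1)$ and $\A(I_2)$.
\item[(b)] {\bf Finite $\mu$-index.} If $I_1,\dots,I_4$ are the consecutive intervals obtained by removing four points from $S^1$, the inclusion of factors $\A(I_1)\vee\A(I_3)\subset(\A(I_2)\vee\A(I_4))'$ has finite index.
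\end{itemize}
An inclusion of factors with finite index has a normal conditional expectation $E$ satisfying the {\bf Pimsner--Popa inequality}: for some $\lambda>0$, $E(x)\geq\lambda x$ for all $x\geq0$. The tensor product of two inclusions with finite index has finite index. See \cite{PP,Kosaki,Longo} for these facts.

\subsection{Changes of coordinate on the real line}\label{coordinates}

Let $g:\RR\to\RR$ be smooth with $g'>0$. Given a bounded interval $I$, choose a compactly supported diffeomorphism $\tilde g$ equal to $g$ on $I$, and put $\alpha_g=\Ad U(\tilde g)$ on $\A(I)$. Two choices of $\tilde g$ differ by a diffeomorphism which is the identity on $I$, so $\alpha_g|_{\A(I)}$ depends only on $g|_I$. We obtain an endomorphism $\alpha_g$ of $\gA$ with
\[
\alpha_g(\A(I))=\A(gI),\qquad \alpha_g\alpha_h=\alpha_{g\circ h}.
\]
For translations we abbreviate $\alpha_t=\alpha_{\tau_t}=\Ad U(\tau_t)$.

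\subsection{KMS states}

Fix $\beta>0$. A state $\varphi$ on $\gA$ is a {\bf KMS state} if, for all $x,y\in\gA$, the function $t\mapsto\varphi(x\alpha_t(y))$ has a bounded continuous extension to the strip $0\leq\Im z\leq\beta$, analytic inside, whose value at $t+i\beta$ is $\varphi(\alpha_t(y)x)$. The KMS states form a convex set.

Let $\pi_\varphi$ and $\Phi$ be the GNS representation and vector of a KMS state $\varphi$, and let $\M=\pi_\varphi(\gA)''$. The state is {\bf primary} if $\M$ is a factor. We need three general results, none of which requires norm continuity of the dynamics.
\begin{itemize}
\item[(K1)] $\varphi$ is translation invariant, $\Phi$ is separating for $\M$, and the modular operator satisfies $\Delta_\Phi^{-it}\pi_\varphi(x)\Phi=\pi_\varphi(\alpha_{\beta t}(x))\Phi$ \cite[Sect.~5.3.1]{BR}.
\item[(K2)] $\pi_\varphi$ is normal on each $\A(I)$, $I\Subset\RR$, because these algebras are $\sigma$-finite and properly infinite (\cite[Theorem 1]{TW}; see also \cite[Sect.~2.3]{LT}).
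\item[(K3)] If $\varphi$ is primary and $\varphi_1$ is a KMS state with $\varphi_1\leq c\varphi$ for some $c>0$, then $\varphi_1=\varphi$. Indeed, $\varphi_1$ extends to a normal KMS state on $\M$, and such a state has a central density \cite[Prop.~5.3.29]{BR}.
\end{itemize}

\subsection{The geometric state}\label{geometric}

We recall the construction of \cite{CLTW1}. Let $\eta(s)=e^{2\pi s/\beta}$. Then $\alpha_\eta$ maps $\gA$ into $\A(\RR_+)$, and the relation $\eta\circ\tau_t=\delta_{2\pi t/\beta}\circ\eta$ gives
\[
\alpha_\eta\circ\alpha_t=\Ad U(\delta_{2\pi t/\beta})\circ\alpha_\eta .
\]
By the Bisognano--Wichmann property, $\geo=\omega\circ\alpha_\eta$ is a KMS state at inverse temperature $\beta$. This is the {\bf geometric KMS state}.

\section{Local flips and the role of the two-interval inclusion}\label{flips}

Let $\A$ be a conformal net satisfying (a) and (b), and consider the net
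\[
\B(I)=\A(I)\otimes\A(I)
\]
of von Neumann tensor products on $\H\otimes\H$. It has the split property. On its local algebras we put $\gamma_g=\alpha_g\otimes\alpha_g$ and $\gamma_t=\alpha_t\otimes\alpha_t$. By Haag duality and the commutation theorem for tensor products, the inclusion
\[
\N:=\B(-5,-2)\vee\B(2,5)\ \subset\ \hat\N:=\B(-5,5)\cap\B(-2,2)'
\]
is the tensor square of an inclusion as in (b). Hence there are a normal conditional expectation $E:\hat\N\to\N$ and a constant $\lambda>0$ with
\begin{equation}\label{pp}
\lambda x\leq E(x),\qquad 0\leq x\in\hat\N .
\end{equation}

Choose a type I factor $\F$ with $\A(-3,3)\subset\F\subset\A(-4,4)$. Writing $\F\cong B(\mathcal K)$, the operator $\xi_1\otimes\xi_2\mapsto\xi_2\otimes\xi_1$ on $\mathcal K\otimes\mathcal K$ gives a self-adjoint unitary $u\in\F\otimes\F\subset\B(-4,4)$ which implements the flip:
\begin{equation}\label{flip}
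u(x\otimes y)u=y\otimes x,\qquad x,y\in\F .
\end{equation}
To stretch $u$, fix a smooth non-decreasing function $k$ with $k(s)=\pm1$ for $\pm s\geq1$, and set
\[
g_n(s)=s+nk(s),\qquad u_n=\gamma_{g_n}(u),\qquad n=1,2,\dots
\]
The diffeomorphism $g_n$ equals $\tau_n$ on $[1,\infty)$ and $\tau_{-n}$ on $(-\infty,-1]$. Each $u_n$ is a local self-adjoint unitary, and applying $\gamma_{g_n}$ to \eqref{flip} gives
\begin{equation}\label{flipn}
u_n(1\otimes x)u_n=x\otimes1,\qquad x\in\A(-n-3,n+3).
\end{equation}

We first show that a small translation changes $u_n$ only near the ends of this interval.

\begin{lemma}\label{boundary}
For $|t|\leq1$, the operator $b_t=(\gamma_t(u)-u)^2$ belongs to $\hat\N$, and
\[
(\gamma_t(u_n)-u_n)^2=\gamma_{g_n}(b_t)\qquad\text{for all }n.
\]
\end{lemma}

\begin{proof}
Both $u$ and $\gamma_t(u)$ lie in $\B(-5,5)$ and implement the flip on $\B(-2,2)$. Their products therefore commute with $\B(-2,2)$, and $b_t=2-u\gamma_t(u)-\gamma_t(u)u\in\hat\N$.

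Define a diffeomorphism $h$ of $\RR$ by $\tau_t\circ g_n=g_n\circ\tau_t\circ h$. For $|s|\geq2$ we have $g_n(s)+t=g_n(s+t)$, so $h$ is supported in $[-2,2]$ and $U(h)\in\A(-3,3)\subset\F$. By \eqref{flip}, $u$ commutes with $U(h)\otimes U(h)$, that is, $\gamma_h(u)=u$. Thus
\[
\gamma_t(u_n)=\gamma_{g_n}\gamma_t\gamma_h(u)=\gamma_{g_n}(\gamma_t(u)),
\]
and the formula follows.
\end{proof}

\begin{proposition}\label{equicontinuity}
If $\psi$ is a locally normal, translation invariant state on $\bigcup_{I\Subset\RR}\B(I)$, then
\[
\lim_{t\to0}\ \sup_n\ \psi\big((\gamma_t(u_n)-u_n)^2\big)=0 .
\]
\end{proposition}

\begin{proof}
Put $\psi_n=\psi\circ\gamma_{g_n}$. By Lemma \ref{boundary} we have to estimate $\psi_n(b_t)$. Since $0\leq b_t\leq4$ and $b_t\to0$ strongly as $t\to0$, the operators $a_t=E(b_t)\in\N$ satisfy $0\leq a_t\leq4$ and tend weakly to $0$.

Choose type I factors $\F_\pm$ with
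\[
\B(-5,-2)\subset\F_-\subset\B(-6,-1),\qquad \B(2,5)\subset\F_+\subset\B(1,6).
\]
Let $\e>0$. As $\psi$ is normal on $\F_\pm$, there are projections $p_\pm$ of finite rank in $\F_\pm$ with $\psi(1-p_\pm)\leq\e$. On each of $\F_\pm$ the map $\gamma_{g_n}$ is a translation, so $\psi_n(p_\pm)=\psi(p_\pm)$. The projections $p=p_-p_+$ and $q=1-p$ therefore satisfy
\[
\psi_n(q)\leq\psi_n(1-p_-)+\psi_n(1-p_+)\leq2\e\qquad\text{for all }n .
\]

The operators $pa_tp$ lie in $p(\F_-\vee\F_+)p$. This algebra is finite dimensional, being generated by the commuting matrix algebras $p\F_\pm p$. Hence $\|pa_tp\|\to0$. Moreover,
\[
2pa_tp+2qa_tq-a_t=(p-q)a_t(p-q)\geq0 .
\]
Together with \eqref{pp} and $qa_tq\leq4q$, this gives
\[
\lambda\,\psi_n(b_t)\leq\psi_n(a_t)\leq2\|pa_tp\|+16\e
\]
for all $n$. Now let $t\to0$ and then $\e\to0$.
\end{proof}

\section{Uniqueness of the KMS state}\label{uniqueness}

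\begin{proposition}\label{primary}
If a conformal net satisfies {\rm(a)} and {\rm(b)}, every KMS state $\varphi$ on $\gA$ is primary.
\end{proposition}

\begin{proof}
The vector $\Psi=\Phi\otimes\Phi$ is cyclic and separating for $\R=\M\otimes\M$, with modular operator $\Delta=\Delta_\Phi\otimes\Delta_\Phi$. By (K2), $\pi_\varphi\otimes\pi_\varphi$ extends normally to each $\B(I)$, $I\Subset\RR$. Thus $\psi=\varphi\otimes\varphi$ is a state as in Proposition \ref{equicontinuity}, and we may put $w_n=(\pi_\varphi\otimes\pi_\varphi)(u_n)\in\R$. By (K1) and that proposition,
\[
\sup_n\|\Delta^{-it}w_n\Psi-w_n\Psi\|^2=\sup_n\psi\big((\gamma_{\beta t}(u_n)-u_n)^2\big)\longrightarrow0\qquad(t\to0).
\]
Let $\e>0$. Lemma \ref{smoothing} provides a constant $C$ and operators $w_n'\in\R'$ such that
\[
\|w_n'\|\leq C,\qquad\|w_n\Psi-w_n'\Psi\|\leq\e\qquad\text{for all }n .
\]

Let $z$ be a central projection of $\M$, and let $x$ be a contraction in $\bigcup_{I\Subset\RR}\pi_\varphi(\A(I))$. Since $1\otimes z$ commutes with $w_n$, equation \eqref{flipn} gives $x\otimes z=w_n(1\otimes xz)w_n$ for large $n$. Therefore
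\[
\|x\Phi\|\,\|z\Phi\|=\|(1\otimes xz)w_n\Psi\|\leq\e+\|w_n'(1\otimes xz)\Psi\|\leq\e+C\|xz\Phi\| .
\]
By the Kaplansky density theorem we may let $x$ tend strongly to $1-z$, and we find
\[
\|(1-z)\Phi\|\,\|z\Phi\|\leq\e .
\]
As $\e$ is arbitrary and $\Phi$ is separating, $z$ is $0$ or $1$.
\end{proof}

\begin{theorem}\label{main}
Let $\A$ be a completely rational conformal net and $\beta>0$. Then $\gA$ has exactly one KMS state for translations at inverse temperature $\beta$, namely $\geo$. This state is locally normal and primary.
\end{theorem}

\begin{proof}
We saw in Section \ref{geometric} that $\geo$ is a KMS state. Let $\varphi_1$ be any KMS state. Then $\varphi=\frac12(\varphi_1+\geo)$ is a KMS state, so it is primary by Proposition \ref{primary}. Both $\varphi_1$ and $\geo$ are dominated by $2\varphi$, hence $\varphi_1=\varphi=\geo$ by (K3). Local normality is (K2).
\end{proof}

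\begin{rem}
The finiteness of the $\mu$-index entered only through the expectation $E$ and the inequality \eqref{pp}. It cannot be dropped, since the $U(1)$-current net is conformal and split and has many KMS states \cite{CLTW2}.
\end{rem}

\section{The two-dimensional case}\label{twodim}

For completeness we deduce the two-dimensional statement, following the reduction in \cite[Sect.~5]{CLTW1}. Let $\A$ now be an irreducible local conformal net on two-dimensional Minkowski spacetime in the sense of \cite[Sect.~2]{KL2}, and suppose that its chiral components $\A_\pm$ are completely rational. We write double cones as $\O=I_+\times I_-$ in lightray coordinates, so that time translations act as $\tau_t\times\tau_t$.

We take as known the same structural facts as that reduction does (see \cite{KL1,KL2}). The algebras $\A_0(\O)=\A_+(I_+)\otimes\A_-(I_-)$ form a conformal subnet. The inclusions $\A_0(\O)\subset\A(\O)$ are irreducible, have the same finite index, and carry a consistent family $E_0$ of normal, vacuum preserving conditional expectations. The algebra of the light cone $\RR_+\times\RR_+$ is a factor, on which $\omega$ is KMS for dilations at inverse temperature $2\pi$.

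As in Sections \ref{coordinates} and \ref{geometric}, the last fact shows that $\geo=\omega\circ\alpha_{\eta\times\eta}$ is a primary KMS state for time translations. An irreducible inclusion has at most one normal conditional expectation, so $E_0$ commutes with $\alpha_{\eta\times\eta}$. Hence $\geo\circ E_0=\geo$.

\begin{corollary}
The state $\geo$ is the only KMS state of $\A$ for time translations at inverse temperature $\beta$.
\end{corollary}

\begin{proof}
Let $\varphi$ be a KMS state; it is locally normal as in (K2). Let $\gA_\pm$ be the quasi-local algebras of $\A_\pm$ and $\geo^\pm$ their geometric states. If $0\leq x\in\gA_+$, then $x$ commutes with $\gA_-$, so $y\mapsto\varphi(xy)$ is a positive functional on $\gA_-$ satisfying the KMS condition. Applying Theorem \ref{main} to $\A_-$ and then to $\A_+$, we get
\[
\varphi(xy)=\varphi(x)\,\geo^-(y)=\geo^+(x)\,\geo^-(y).
\]
By local normality, all KMS states thus agree on $\A_0$. If $\lambda_0>0$ is a Pimsner--Popa constant for $E_0$, it follows that
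\[
\lambda_0\varphi\leq\varphi\circ E_0=\geo\circ E_0=\geo ,
\]
and $\varphi=\geo$ by (K3).
\end{proof}

\appendix

\section{Approximation from the commutant}

The following lemma is the usual Gaussian smoothing of modular theory, applied uniformly to a sequence.

\begin{lemma}\label{smoothing}
Let $\R$ be a von Neumann algebra with a cyclic and separating unit vector $\Psi$, modular operator $\Delta$ and modular conjugation $J$. Let $w_n\in\R$ be self-adjoint contractions such that
\[
m(t):=\sup_n\|\Delta^{it}w_n\Psi-w_n\Psi\|\longrightarrow0\qquad(t\to0).
\]
Then for every $\e>0$ there is a norm bounded sequence $w_n'\in\R'$ with $\|w_n\Psi-w_n'\Psi\|\leq\e$ for all $n$.
\end{lemma}

\begin{proof}
Let $f(\zeta)=\sqrt{r/\pi}\,e^{-r\zeta^2}$. Since $m\leq2$ and $m(t)\to0$, we can fix $r$ so large that $\int_\RR f(t)m(t)\,dt\leq\e$. Define elements of $\R$ by
\[
v_n=\int_\RR f(t)\,\Delta^{it}w_n\Delta^{-it}\,dt,\qquad
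y_n=\int_\RR f(t+\tfrac i2)\,\Delta^{it}w_n\Delta^{-it}\,dt .
\]
Then $v_n=v_n^*$ and $\|v_n\Psi-w_n\Psi\|\leq\e$. Also $\|y_n\|\leq e^{r/4}$, because $|f(t+\frac i2)|=e^{r/4}f(t)$. A shift of contour gives
\[
\int_\RR f(t+\tfrac i2)\,s^{it}\,dt=s^{1/2}\int_\RR f(t)\,s^{it}\,dt,\qquad s>0,
\]
so $y_n\Psi=\Delta^{1/2}v_n\Psi$ by the spectral theorem. Hence
\[
v_n\Psi=v_n^*\Psi=J\Delta^{1/2}v_n\Psi=Jy_nJ\Psi ,
\]
and we take $w_n'=Jy_nJ\in\R'$.
\end{proof}

\end{document}
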